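\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ann}{ann}
\def\dbA{{\mathbb A}}
\def\bfp{{\mathbf p}} \def\bfP{{\mathbf P}}
\def\bfu{{\mathbf u}} \def\bfw{{\mathbf w}}
\def\calC{{\mathcal C}} \def\calJ{{\mathcal J}} \def\calU{{\mathcal U}}
\def\fra{{\mathfrak a}} \def\frm{{\mathfrak m}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\Mustata{Musta\c{t}\u{a}}

\begin{document}
\title[Generalised jet schemes]{Generalised jet schemes and fat points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme of finite type over an algebraically closed field.
\Mustata{} attached to $X$ three numbers $\alpha$, $\beta$ and $\gamma$,
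which measure the dimension of the space of maps to $X$ from rectangular,
triangular and arbitrary fat points in the plane, and he asked whether the
first two are related. We prove that
$\alpha\le \beta=\gamma\le \frac32\alpha$, and that neither inequality can be
improved. We also treat local complete intersections and fat points in higher
dimensions, and we show that neither $\alpha$ nor $\beta$ is determined by the
numerical data of a log resolution.
\end{abstract}
\maketitle

\section{Introduction}
The solutions of a system of polynomial equations in the ring $k[t]/(t^p)$
form a scheme whose dimension grows linearly with $p$. In characteristic zero,
\Mustata{} \cite{Mus2002} identified the rate of growth as the number of
variables less the log canonical threshold of the system, so that this rate may
be read off from a resolution of singularities. When $t$ is replaced by a pair
of indeterminates, there is no longer a single way to truncate a power series.
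In his address to the International Congress of 2014, \Mustata{}
\cite[\S5]{Mus2014} defined one growth rate by truncating to a rectangle, a
second by truncating to a triangle, and a third by allowing all truncations.
He asked whether there is any relation between the first two. Our purpose is to
answer this question. It turns out that the triangle is asymptotically extremal
for every system of equations, and that the rectangle may fall short of it, but
never by more than one third.

Some definitions are needed before we can be precise. Throughout, the field $k$
is algebraically closed and of arbitrary characteristic, and a \emph{scheme} is
non-empty and of finite type over $k$. A \emph{finite algebra} is a commutative
$k$-algebra $A$ whose dimension $\ell(A)$ over $k$ is finite. When $A$ is
local, the \emph{scheme of $A$-jets} $J_A(X)$ of a scheme $X$ parametrises the
$k$-morphisms $\Spec A\to X$ (see \cite[\S2]{Mus2014}). We put
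$$\delta_A(X)=\frac{\dim J_A(X)}{\ell(A)}.$$
Given a natural number $r$, write $R=k[t_1,\ldots,t_r]$ and
$\frm=(t_1,\ldots,t_r)$. For natural numbers $L$ and $p_1,\ldots,p_r$, let
$$T_L=R/\frm^L\quad\text{and}\quad B_\bfp=R/(t_1^{p_1},\ldots,t_r^{p_r}).$$
We then define
$$\alpha_r(X)=\sup_\bfp\delta_{B_\bfp}(X),\qquad
\beta_r(X)=\sup_L\delta_{T_L}(X),\qquad
\gamma_r(X)=\sup_A\delta_A(X),$$
the last supremum being taken over all finite local algebras of embedding
dimension at most $r$. Finally, we denote by $\tau(X)$ the largest dimension of
a tangent space to $X$ at a closed point.

The invariants of \cite{Mus2014} are those with $r=2$. In this case we omit the
subscript, and we confine attention to it for the rest of the introduction. The
following conclusion is obtained by combining Theorems \ref{thm3.1} and
\ref{thm4.1}.

\begin{theorem}\label{thm1.1}
For every scheme $X$, one has
$$\alpha(X)\le \beta(X)=\gamma(X)\le \tfrac32\alpha(X).$$
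Moreover, one has $\delta_{T_L}(X)\to\beta(X)$ as $L\to\infty$, and
$\delta_{B_\bfp}(X)\to\alpha(X)$ as $p_1,p_2\to\infty$.
\end{theorem}

For comparison, it is noted in \cite[\S5]{Mus2014} that $\alpha(X)$ and
$\beta(X)$ are at most $\gamma(X)$, and that $\gamma(X)\le \tau(X)$. Some
restriction on the embedding dimension is essential in an extremal statement of
this kind, since the supremum of $\delta_A(X)$ over all finite local algebras
is $\tau(X)$ (see \cite[Corollary 2.7 and Example 2.8]{Mus2014}). No further
restriction is needed, for we prove that $\beta_r=\gamma_r$ for every $r$.

One might suspect that the rate of growth is in fact independent of the shape
of the truncation. Theorem \ref{thm5.3} shows that this is not so, and yields
the following complement to Theorem \ref{thm1.1}.

\begin{theorem}\label{thm1.2}
As $X$ runs over the schemes with $\alpha(X)>0$, the ratios
$\beta(X)/\alpha(X)$ form a dense subset of the interval $[1,\frac32]$. When
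$X$ is the union of a plane and a transverse line in $\dbA^3$, one has
$\alpha(X)=2$ and $\beta(X)=\frac73$.
\end{theorem}

In the last example, every rectangular jet scheme has the same dimension as for
a smooth surface, whereas the large triangular ones do not. This cannot happen
for a local complete intersection, as we infer from Theorem \ref{thm4.1}.

\begin{theorem}\label{thm1.3}
Let $X$ be a local complete intersection of pure dimension $e$. Then
$$\alpha(X)-e\le \beta(X)-e\le 2(\alpha(X)-e).$$
In particular, if $\dim J_A(X)=e\,\ell(A)$ for each of the algebras $A=B_\bfp$,
then the same holds for every finite local algebra of embedding dimension at
most $2$.
\end{theorem}

The schemes $J_{B_\bfp}(X)$ are the iterated jet schemes of $X$. For a local
complete intersection, their irreducibility and pure-dimensionality are
discussed in \cite[\S5]{Mus2014}, following the work on ordinary jet schemes in
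\cite{Mus2001}.

Our last topic is the connection with birational geometry. Suppose that $X$ is
defined in $\dbA^n$ by an ideal $\fra$. On a log resolution, let
$\sum a_iE_i$ be the divisor of $\fra$, and let $\sum\kappa_iE_i$ be the
relative canonical divisor. By the \emph{numerical data} of the resolution we
mean the integer $n$, the pairs $(a_i,\kappa_i)$, and the list of those sets of
divisors $E_i$ that have a common point. In characteristic zero these data
determine the dimension of every ordinary jet scheme of $X$ (see
\cite{ELM2004}). The examples of Theorem \ref{thm6.1} rule out any such
description in two variables.

\begin{theorem}\label{thm1.4}
Neither $\alpha(X)$ nor $\beta(X)$ is determined by the numerical data of a log
resolution of $(\dbA^n,X)$.
\end{theorem}

\section{Jets and specialisation}
We collect here three facts of a standard nature concerning the dependence of
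$J_A(X)$ on $A$. Let $X$ be a closed subscheme of $\dbA^n$, and let $A$ be any
finite algebra, not necessarily local. On expanding the unknowns and the
equations of $X$ in a basis of $A$, and equating coefficients, one obtains
$J_A(X)$ as a closed subscheme of $\dbA^{n\ell(A)}$. The universal property of
this scheme gives
\begin{equation}\label{2.1}
J_{A\times A'}(X)=J_A(X)\times J_{A'}(X).
\end{equation}
For local algebras and arbitrary schemes, one has in the same way
\begin{equation}\label{2.2}
J_{A\otimes A'}(X)=J_A(J_{A'}(X)),\qquad J_A(X\times Y)=J_A(X)\times J_A(Y).
\end{equation}
When $A$ is local, an open cover of $X$ by subschemes $U_i$ yields the open
cover of $J_A(X)$ by the $J_A(U_i)$. Each point $x\in X(k)$ defines a constant
jet, and we write $\dim_xJ_A(X)$ for the local dimension at this jet.

\begin{lemma}\label{lem2.1}
Let $X$ be affine, let $\calC$ be a commutative $k[\eps]$-algebra which is free
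of finite rank, and let $\phi\in X(\calC)$. For $c\in k$, put
$\calC_c=\calC/(\eps-c)$, and let $\phi_c$ be the image of $\phi$ in
$X(\calC_c)$. If $J_{\calC_c}(X)$ has local dimension at least $D$ at $\phi_c$
whenever $c\ne 0$, then the same is true when $c=0$.
\end{lemma}

\begin{proof}
Expansion in a $k[\eps]$-basis of $\calC$ produces a scheme $\calJ$ of finite
type over $\dbA^1$, with fibres $J_{\calC_c}(X)$, and $\phi$ defines a section
of $\calJ$. By Chevalley's theorem \cite[Th\'eor\`eme 13.1.3]{EGA}, the points
of $\calJ$ at which the fibre has local dimension at least $D$ form a closed
set. Its inverse image under the section is closed and contains every
$c\ne 0$, and hence contains $0$.
\end{proof}

Semicontinuity of this type was applied in \cite{Mus2002} to a varying scheme.
For us it is the algebra that varies. Write $\frm_A$ for the maximal ideal of a
finite local algebra $A$, and $\gr A$ for the graded algebra
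$\bigoplus_j\frm_A^j/\frm_A^{j+1}$.

\begin{lemma}\label{lem2.2}
For every scheme $X$ and every finite local algebra $A$, there is a point
$x\in X(k)$ with $\dim_xJ_{\gr A}(X)\ge \dim J_A(X)$.
\end{lemma}

\begin{proof}
We may suppose that $X$ is affine. Choose a basis $b_1,\ldots,b_\ell$ of $A$,
and integers $w_i\ge 0$, such that each power $\frm_A^j$ is spanned by the
$b_i$ with $w_i\ge j$. The $k[\eps]$-span $\calC$ of the elements
$\eps^{-w_i}b_i$ in $A[\eps,\eps^{-1}]$ is the extended Rees algebra of $A$.
One has $\calC_0=\gr A$, and $\calC_c=A$ for $c\ne 0$. Also, one has
$A\subseteq\calC$ and $\frm_A\subseteq\eps\calC$.

Take a jet $\phi\in X(A)$ lying on a component of $J_A(X)$ of largest
dimension, and regard it as an element of $X(\calC)$. Then $\phi_c=\phi$ for
$c\ne 0$, while $\phi_0$ is the constant jet at the point $x$ obtained by
reducing $\phi$ modulo $\frm_A$. It remains only to apply Lemma \ref{lem2.1}.
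\end{proof}

\begin{lemma}\label{lem2.3}
Let $A\to A'$ be a surjection of finite local algebras, and put
$\lambda=\ell(A)-\ell(A')$.
\begin{enumerate}[(a)]
\item For every scheme $X$, one has
$\dim J_A(X)\le \dim J_{A'}(X)+\lambda\tau(X)$.
\item When $X$ is a local complete intersection of pure dimension $e$, and
$x\in X(k)$, one has $\dim_xJ_A(X)\ge \dim_xJ_{A'}(X)+\lambda e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we factor the surjection and so reduce to the case $\lambda=1$. The
kernel is then a copy of $k$ annihilated by $\frm_A$. Two lifts of an $A'$-jet
centred at $x$ differ by a derivation from the local ring at $x$ to this
kernel, which is to say by a tangent vector at $x$. The fibres of
$J_A(X)\to J_{A'}(X)$ therefore have dimension at most $\tau(X)$.

The assertion (b) is local on $X$, so we may suppose that $X$ is defined in
$\dbA^n$ by $n-e$ equations. The inverse image of $J_{A'}(X)$ in $J_A(\dbA^n)$
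is isomorphic to $J_{A'}(X)\times\dbA^{n\lambda}$. Within it, the scheme
$J_A(X)$ is cut out by $(n-e)\lambda$ equations, as is recorded in
\cite[Proposition 2.1]{Mus2014}. These equations vanish at the constant jet,
and the required bound follows from Krull's principal ideal theorem.
\end{proof}

\section{Bounding jets via interpolation}
In order to compare $T_L$ with a given algebra $A$, we scatter many copies of
$\Spec(\gr A)$ over $\dbA^r$ and then let them collide at the origin. Provided
that they impose independent conditions on the polynomials of degree less than
$L$, and enough simple points are added, the limit is precisely $\Spec T_L$.
Alexander and Hirschowitz \cite{AH2000} have obtained definitive results on
such interpolation problems for multiple points. We need arbitrary fat points,
but can afford a small loss, and for this a greedy construction suffices.

\begin{theorem}\label{thm3.1}
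Let $X$ be a scheme, and let $A$ be a finite local algebra of embedding
dimension at most $r$, with $\frm_A^h=0$. Then whenever $L\ge h$, one has
\begin{equation}\label{3.1}
\dim J_{T_L}(X)\ge \delta_A(X)\,\ell(T_{L-h+1}).
\end{equation}
Consequently,
$$\lim_{L\to\infty}\delta_{T_L}(X)=\beta_r(X)=\gamma_r(X).$$
\end{theorem}

\begin{proof}
Put $G=\gr A$. By Lemma \ref{lem2.2}, there is a point $x\in X(k)$ with
\begin{equation}\label{3.2}
\dim_xJ_G(X)\ge \dim J_A(X).
\end{equation}
Let $U$ be an affine neighbourhood of $x$. We may write $G=R/\fra$, where
$\frm^h\subseteq\fra\subseteq\frm$. For $z\in k^r$, let $\fra_z$ be the
translate of $\fra$ supported at $z$. Let $V_j$ denote the space of polynomials
in $R$ of degree less than $j$. Thus $\dim V_j=\ell(T_j)$, and $V_h$ maps onto
$R/\fra_z$ for every $z$.

Call a finite set $S\subset k^r$ \emph{admissible} when the natural map
\begin{equation}\label{3.3}
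V_L\to\prod_{z\in S}R/\fra_z
\end{equation}
is surjective. The empty set is admissible, and an admissible set has at most
$\ell(T_L)$ elements. We fix a maximal admissible set $S$, and claim that
(\ref{3.3}) is injective on $V_{L-h+1}$. Suppose to the contrary that a
non-zero polynomial $g\in V_{L-h+1}$ lies in the kernel, and choose $w\in k^r$
with $g(w)\ne 0$. Then $w\notin S$, and $g$ is a unit in $R/\fra_w$. The
subspace $gV_h$ of $V_L$ therefore maps onto $R/\fra_w$, while it maps to zero
under (\ref{3.3}). It follows that $S\cup\{w\}$ is admissible, contrary to the
choice of $S$. This proves the claim, and a comparison of dimensions gives
\begin{equation}\label{3.4}
|S|\,\ell(A)\ge \ell(T_{L-h+1}).
\end{equation}

If the kernel of (\ref{3.3}) is non-zero, choose a point at which some element
of the kernel does not vanish, and append evaluation at this point to the map.
The new map is again surjective, and the dimension of its kernel is smaller by
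one. After some number $u\ge 0$ of such steps, we arrive at a homomorphism of
algebras
$$R\to C=G^{|S|}\times k^u$$
which maps $V_L$ bijectively onto $C$. The monomials $t^\nu$ with $|\nu|<L$
thus form a basis of $C$.

Let $\calC$ be the $k[\eps]$-span in $C[\eps]$ of the elements
$\eps^{|\nu|}t^\nu$ with $|\nu|<L$. This is a free module of rank $\ell(T_L)$.
When $|\nu|\ge L$, the image of $t^\nu$ in $C$ is a linear combination of
monomials of degree less than $L$, whence $\eps^{|\nu|}t^\nu\in\eps\calC$. We
deduce that $\calC$ is the $k[\eps]$-algebra generated by
$\eps t_1,\ldots,\eps t_r$, and that every monomial of degree $L$ in these
generators vanishes in $\calC_0$. Hence $\calC_0$ is a quotient of $T_L$, and
since the two algebras have the same length, they are isomorphic. When
$c\ne 0$, on the other hand, one has $\calC_c\simeq C$.

By (\ref{2.1}), we have $J_C(U)=J_G(U)^{|S|}\times U^u$. In view of
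(\ref{3.2}), the local dimension of this scheme at the constant jet defined by
$x$ is at least $|S|\dim J_A(X)$. We apply Lemma \ref{lem2.1} to the constant
point $x\in U(\calC)$, and conclude that
$$\dim J_{T_L}(X)\ge |S|\dim J_A(X)=\delta_A(X)\,|S|\,\ell(A).$$
The estimate (\ref{3.1}) now follows from (\ref{3.4}).

Since $\ell(T_L)=\binom{L+r-1}{r}$, the ratio $\ell(T_{L-h+1})/\ell(T_L)$ tends
to $1$ as $L\to\infty$. Thus $\liminf_L\delta_{T_L}(X)\ge \delta_A(X)$ for each
$A$, and hence $\liminf_L\delta_{T_L}(X)\ge \gamma_r(X)$. But
$\delta_{T_L}(X)\le \beta_r(X)\le \gamma_r(X)$ by definition, and so the final
assertion follows as well.
\end{proof}

The argument makes no use of a smoothing of $A$. In particular, it applies to
the non-smoothable algebras that exist when $r\ge 3$.

\section{Iterated jet schemes}
We compare rectangles with triangles by means of Lemma \ref{lem2.3}, using a
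circumscribed triangle in general, and an inscribed one for local complete
intersections.

\begin{theorem}\label{thm4.1}
Let $X$ be a scheme, and put $\theta=r!/r^r$.
\begin{enumerate}[(a)]
\item One has $\delta_{B_\bfp}(X)\to\alpha_r(X)$ as $\min_ip_i\to\infty$.
\item One has
$$\alpha_r(X)\le \beta_r(X)\le \theta\alpha_r(X)+(1-\theta)\tau(X)
\le (2-\theta)\alpha_r(X).$$
\item When $X$ is a local complete intersection of pure dimension $e$, one has
$$\beta_r(X)-e\le r!\,(\alpha_r(X)-e).$$
\end{enumerate}
\end{theorem}

\begin{proof}
The case $r=1$ of (\ref{3.1}) shows that for every scheme $Y$, and for
$P\ge p$,
$$\dim J_{k[t]/(t^P)}(Y)\ge \frac{P-p+1}{p}\,\dim J_{k[t]/(t^p)}(Y).$$
The first identity of (\ref{2.2}) allows us to apply this inequality to each of
the indeterminates in turn. Whenever $P_i\ge p_i$ $(1\le i\le r)$, we thus
obtain
$$\delta_{B_\bfP}(X)\ge \delta_{B_\bfp}(X)\prod_{i=1}^r\frac{P_i-p_i+1}{P_i}.$$
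We confirm (a) by letting every $P_i$ tend to infinity, and then taking the
supremum over $\bfp$.

The first inequality of (b) holds because $\alpha_r\le \gamma_r=\beta_r$. For
the second, take $\bfp=(p,\ldots,p)$ and $L=r(p-1)+1$. Each monomial of degree
$L$ is divisible by some $t_i^p$, so that $B_\bfp$ is a quotient of $T_L$. From
Lemma \ref{lem2.3}(a), we find that
$$\dim J_{T_L}(X)\le p^r\alpha_r(X)+(\ell(T_L)-p^r)\tau(X).$$
Now divide by $\ell(T_L)$ and let $p\to\infty$. Since $p^r/\ell(T_L)\to\theta$,
the second inequality follows from Theorem \ref{thm3.1}. Next, the algebra
$k[t_1]/(t_1^2)$ is one of the $B_\bfp$, and its jet scheme contains every
tangent space of $X$. Hence $\tau(X)\le 2\alpha_r(X)$, and this delivers the
third inequality.

For (c), observe that $\gr T_L=T_L$. Lemma \ref{lem2.2} therefore supplies a
point $x$ with $\dim_xJ_{T_L}(X)=\dim J_{T_L}(X)$. When $\bfp=(L,\ldots,L)$,
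the algebra $T_L$ is a quotient of $B_\bfp$, and so Lemma \ref{lem2.3}(b) gives
$$L^r\alpha_r(X)\ge \dim J_{T_L}(X)+(L^r-\ell(T_L))e.$$
Equivalently, one has
$\alpha_r(X)-e\ge L^{-r}\ell(T_L)(\delta_{T_L}(X)-e)$. The right hand side
tends to $(\beta_r(X)-e)/r!$, and the proof is complete.
\end{proof}

When $r=2$ we have $\theta=\frac12$. Theorem \ref{thm1.1} follows, as do the
inequalities of Theorem \ref{thm1.3}. If $\alpha(X)=e$ in the latter theorem,
then $\gamma(X)=e$, and thus $\dim J_A(X)\le e\,\ell(A)$ whenever $A$ has
embedding dimension at most $2$. The opposite inequality is the case $A'=k$ of
Lemma \ref{lem2.3}(b).

Since $\alpha_r$ and $\beta_r$ are limits, the second identity of (\ref{2.2})
implies also that
\begin{equation}\label{4.1}
\alpha_r(X\times Y)=\alpha_r(X)+\alpha_r(Y),\qquad
\beta_r(X\times Y)=\beta_r(X)+\beta_r(Y).
\end{equation}

\section{Extremal examples}
To separate $\alpha$ from $\beta$ we require two auxiliary results. The first
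evaluates $\beta_r$ for monomial schemes. We claim no novelty for it when
$r=2$. The triangular jets of monomial schemes were studied by Yuen
\cite{Yue2006} under the name of truncated wedges, and the comparative ease of
computing $\beta$ is pointed out in \cite[Example 5.3]{Mus2014}.

\begin{lemma}\label{lem5.1}
Let $X\subseteq\dbA^n$ be defined by the monomials $x_1^{u_1}\cdots x_n^{u_n}$,
where $\bfu$ runs over a finite set $\calU$ of non-zero vectors. Then
$$\beta_r(X)=n-\min\{w_1^r+\cdots+w_n^r\},$$
the minimum being taken over $\bfw\in[0,1]^n$ with $\bfu\cdot\bfw\ge 1$ for all
$\bfu\in\calU$.
\end{lemma}

\begin{proof}
For $f\in T_L$, let $\ord f$ be the least degree of a monomial occurring in
$f$, with the convention that $\ord 0=L$. Since $R$ is a domain, one has
$f_1^{u_1}\cdots f_n^{u_n}=0$ in $T_L$ if and only if
$\sum_iu_i\ord f_i\ge L$. Thus $J_{T_L}(X)$ is, as a set, the union of the
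linear spaces defined by $\ord f_i\ge a_i$ $(1\le i\le n)$, where the integers
$a_i\in[0,L]$ satisfy $\sum_iu_ia_i\ge L$ for all $\bfu\in\calU$. Such a space
has codimension
$$\sum_{i=1}^n\binom{a_i+r-1}{r}
=\ell(T_L)\Bigl(\sum_{i=1}^n(a_i/L)^r+O(1/L)\Bigr),$$
with an implicit constant depending only on $n$ and $r$. The vector $(a_i/L)$
satisfies the constraints imposed on $\bfw$. Conversely, each $\bfw$ satisfying
those constraints gives permissible integers $a_i=\lceil Lw_i\rceil$. The
formula therefore follows from Theorem \ref{thm3.1} on letting $L\to\infty$.
\end{proof}

The second result is a consequence of the bound for the dimension of the
punctual Hilbert scheme of the plane, due to Brian\c{c}on \cite{Bri1977} and
Iarrobino \cite{Iar1977}. We include a proof of the weak form that we need,
valid in every characteristic.

\begin{lemma}\label{lem5.2}
Let $A$ be a finite local algebra of length $\ell$ and embedding dimension at
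most $2$. Then the $n$-tuples in $A^n$ which generate an ideal of colength
$\sigma$ form a locally closed set of dimension at most
$\sigma+n(\ell-\sigma)$.
\end{lemma}

\begin{proof}
The set in question is defined by a rank condition, and the ideal $I$ generated
by a tuple defines a morphism from this set to a Grassmannian of subspaces of
$A$. The fibre over $I$ has dimension at most $n(\ell-\sigma)$. It suffices,
therefore, to show that the ideals of colength $\sigma$ form a set of dimension
at most $\sigma$.

Let $s$ and $t$ generate $\frm_A$, and put $A_j=t^jA$. For an ideal $I$, let
$a_j(I)$ be the codimension of the image of $I\cap A_j$ in $A_j/A_{j+1}$. The
sum of these numbers is the colength of $I$. Since $A_j/A_{j+1}$ is a cyclic
$k[s]$-module on which $s$ is nilpotent, the image is generated by
$s^{a_j(I)}t^j$. Fix one of the finitely many sequences $(a_j)$ that occur
with sum $\sigma$, and let $H_j$ be the locally closed set of ideals
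$I\subseteq A_j$ having $a_i(I)=a_i$ for all $i\ge j$. Intersection with
$A_{j+1}$ defines a morphism $H_j\to H_{j+1}$.

An ideal in the fibre over $I'\in H_{j+1}$ has the shape $I'+k[s]f$, where
$f=s^{a_j}t^j+g$ for some $g\in A_{j+1}$, and $tf\in I'$. It is determined by
the class of $g$ in $M=A_{j+1}/I'$, and the condition $tf\in I'$ confines this
class to a coset of the kernel of multiplication by $t$ on $M$. That kernel has
the same dimension as $M/tM$, namely $a_{j+1}$. Hence
$\dim H_j\le \dim H_{j+1}+a_{j+1}$. As $H_j$ is a single point for large $j$,
we conclude that $\dim H_0\le a_1+a_2+\cdots\le \sigma$.
\end{proof}

What distinguishes the rectangle is its self-duality. For a large triangle, an
ideal of square zero can occupy almost three quarters of the algebra, whereas
for a rectangle it can occupy at most one half.

\begin{theorem}\label{thm5.3}
Let $X_n\subset\dbA^n$ be defined by the ideal $(x_1,\ldots,x_n)^2$, and let
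$W\subset\dbA^3$ be defined by $x_1x_2=x_1x_3=0$. Then
$$\frac n2\le \alpha(X_n)\le \frac{n+1}{2},\qquad \beta(X_n)=\frac{3n}{4},
\qquad \alpha(W)=2,\qquad \beta(W)=\frac73.$$
\end{theorem}

\begin{proof}
The values of $\beta$ come from Lemma \ref{lem5.1}. For $X_n$, the constraints
amount to $w_i\ge \frac12$ $(1\le i\le n)$, and the minimum is $n/4$. For $W$,
one must minimise $w_1^2+2(1-w_1)^2$, and the minimum is $\frac23$.

Next let $B=B_{(p,q)}$, and write $\ell=pq$. The coefficient of
$t_1^{p-1}t_2^{q-1}$ in $fg$ defines a non-degenerate bilinear form on $B$. The
annihilator of an ideal $I$ is orthogonal to $I$ for this form. When $I$ has
colength $\sigma$, we therefore have
\begin{equation}\label{5.1}
\dim_k(\ann I)\le \sigma.
\end{equation}

A $B$-jet of $X_n$ is an $n$-tuple generating an ideal $I$ with
$I\subseteq\ann I$. By (\ref{5.1}), the colength $\sigma$ of such an ideal
satisfies $\ell-\sigma\le \ell/2$. Lemma \ref{lem5.2} shows that the jets with
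a given value of $\sigma$ form a set of dimension at most
$$\sigma+n(\ell-\sigma)=\ell+(n-1)(\ell-\sigma)\le \tfrac12(n+1)\ell.$$
Thus $\alpha(X_n)\le (n+1)/2$. The lower bound is attained for
$B=k[t_1]/(t_1^2)$.

A $B$-jet of $W$ consists of a pair $(f_2,f_3)$, generating an ideal $I$ of
some colength $\sigma$, together with an element $f_1\in\ann I$. By Lemma
\ref{lem5.2} and (\ref{5.1}), the jets with a given value of $\sigma$ form a
set of dimension at most $\sigma+2(\ell-\sigma)+\sigma=2\ell$. Hence
$\alpha(W)\le 2$, and the choice $B=k$ gives equality.
\end{proof}

The second assertion of Theorem \ref{thm1.2} is contained in this theorem. As
for the first, it follows from (\ref{4.1}) that the product of $a$ copies of
$X_n$ with $\dbA^b$ has
$$\frac{\beta}{\alpha}=\frac{a\beta(X_n)+b}{a\alpha(X_n)+b}.$$
As $a$ and $b$ run over the natural numbers, these ratios are dense in the
interval $[1,\beta(X_n)/\alpha(X_n)]$. The right hand endpoint is at least
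$3n/(2n+2)$, and this tends to $\frac32$. Since no ratio lies outside
$[1,\frac32]$, by Theorem \ref{thm1.1}, we have established Theorem
\ref{thm1.2}.

\section{Log resolutions}
For $n=3$ and $n=4$, let $Y_n\subset\dbA^n$ be defined by the ideal
$x_1(x_1,\ldots,x_n)$. Also, let $Q_3\subset\dbA^3$ and $Q_4\subset\dbA^4$ be
the quadric cones defined by $x_1x_2+x_3^2=0$ and $x_1x_2+x_3x_4=0$,
respectively.

\begin{theorem}\label{thm6.1}
For $n=3$ and $n=4$, the blow-up of the origin is a log resolution of both
$(\dbA^n,Q_n)$ and $(\dbA^n,Y_n)$, with the same numerical data. However, one
has
$$\alpha(Q_3)\ge \tfrac{17}{8},\qquad \alpha(Y_3)=2,\qquad
\beta(Q_4)=3,\qquad \beta(Y_4)=\tfrac{13}{4}.$$
\end{theorem}

\begin{proof}
Let $E$ be the exceptional divisor, so that the relative canonical divisor is
$(n-1)E$. Each of the two ideals pulls back to the ideal of a divisor $2E+D$,
where $D$ is the strict transform of the quadric cone or of the hyperplane
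$x_1=0$. In either case, the divisor $D$ is smooth and irreducible, and meets
$E$ transversally in a non-empty set. The numerical data therefore agree.

The cone $Q_3$ contains $X_3$ as a closed subscheme, so that
$\beta(Q_3)\ge \frac94$ by Theorem \ref{thm5.3}. Since $Q_3$ is a hypersurface,
Theorem \ref{thm1.3} gives $\alpha(Q_3)\ge 2+\frac18$. On the other hand, the
scheme $Y_3$ has dimension $2$ and is contained in $W$, whence
$2\le \alpha(Y_3)\le \alpha(W)=2$.

Now let $A=T_L$, with $r=2$, and write $\ell=\ell(A)$. If $(f_1,f_3)\in A^2$
generates an ideal of colength $\sigma$, then the linear map
$(f_2,f_4)\mapsto f_1f_2+f_3f_4$ has a kernel of dimension $\ell+\sigma$. We
deduce from Lemma \ref{lem5.2} that
$$\dim J_A(Q_4)\le \max_\sigma\bigl(\sigma+2(\ell-\sigma)+\ell+\sigma\bigr)
=3\ell.$$
As $\dim Q_4=3$, it follows that $\beta(Q_4)=3$. Finally, in applying Lemma
\ref{lem5.1} to $Y_4$, one minimises $w_1^2+3(1-w_1)^2$ for
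$\frac12\le w_1\le 1$. The minimum is $\frac34$, and thus
$\beta(Y_4)=\frac{13}{4}$.
\end{proof}

Theorem \ref{thm1.4} is now proved. With three indeterminates even the
rationality of the growth rate is lost. Indeed, when $X\subset\dbA^2$ is
defined by $x_1x_2^2=0$, it follows from Theorem \ref{thm3.1}, Lemma
\ref{lem5.1} and H\"older's inequality that
$$\gamma_3(X)=\beta_3(X)=2-(1+2\sqrt2)^{-2}=\frac{89+4\sqrt2}{49}.$$
In particular, no finite algebra attains the supremum defining $\gamma_3(X)$.
Our methods do not decide whether $\alpha(X)$ and $\beta(X)$ are always
rational.

\begin{thebibliography}{9}

\bibitem{AH2000}
J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing theorem for
generic unions of multiple points}, Invent. Math. \textbf{140} (2000),
303--325.

\bibitem{Bri1977}
J. Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\mathbb{C}\{x,y\}$},
Invent. Math. \textbf{41} (1977), 45--89.

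\bibitem{ELM2004}
L. Ein, R. Lazarsfeld and M. \Mustata, \emph{Contact loci in arc spaces},
Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{28} (1966).

\bibitem{Iar1977}
A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc.
\textbf{10} (1977), no. 188.

\bibitem{Mus2001}
M. \Mustata, \emph{Jet schemes of locally complete intersection canonical
singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem{Mus2002}
M. \Mustata, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc.
\textbf{15} (2002), 599--615.

\bibitem{Mus2014}
M. \Mustata, \emph{The dimension of jet schemes of singular varieties},
Proceedings of the International Congress of Mathematicians, Seoul 2014;
arXiv:1404.7731.

\bibitem{Yue2006}
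C. Yuen, \emph{Jet schemes and truncated wedge schemes}, Ph.D. thesis,
University of Michigan, 2006.

\end{thebibliography}
\end{document}
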